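# A short proof that genus zero Lax pairs are of topological type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard, Eynard and Marchal proved that, under six assumptions, the determinantal correlators of a $d\times d$ rational Lax pair have the topological type property, from which topological recursion follows. We give a short, self-contained proof that runs in the opposite direction. We derive the recursion first, for every coefficient of the $\hbar$-expansion, allowing the genus to be negative or half-integral. The recursion cannot produce such a genus, which gives the leading order and parity properties at once. Two of the six assumptions are not needed.

## 1. Previous results and what is new

Bergère and Eynard [BE09], and then Bergère, Borot and Eynard [BBE], attached correlators $W_n$ to a system $\hbar\partial_x\Psi=L\Psi$. They showed that the topological recursion of [EO] computes these correlators if they are of *topological type*. The hardest condition in this property is the estimate $W_n=O(\hbar^{n-2})$.

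In rank two, the property was proved for the Painlevé systems in [IM, IMS] and for further isomonodromic systems in [MO]. The general result in arbitrary rank is the main theorem of Belliard, Eynard and Marchal [BEM]. Their proof of the estimate is a nested double induction with a case analysis of partitions. The rank two version of that induction is used in [M, Appendix A], and the recent adaptation in [BBKN, Appendix A] follows the same steps as [BEM]. The earlier insertion operator argument of [BBE] treats $(p,q)$ minimal models, and [BEM, §4.6] reports that it is incomplete. I know of no simpler proof of the general theorem.

We prove the theorem of [BEM], in every rank and for every order of ramification, **without its eigenvector assumption (Assumption 4) or its parity assumption (Assumption 6)**. The proofs compare as follows.

| Step | In [BEM] | Here |
|---|---|---|
| Rationality and poles | Three separate inductions | Three applications of Lemma 1 |
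| Loop equations | Quoted | One Schur complement |
| Topological recursion | Quoted | The residue theorem |
| $\omega_{0,2}=B$ | Assumption 4 and Vandermonde matrices | Order $\hbar^0$ of the recursion |
| Leading order | Nested double induction | One genus count |
| Parity | Assumption 6 and a quoted result | The same genus count |

No result of the cited papers is used in the proof, but several ideas come from them. Solving for a projector order by order is from [BBE, BEM]. Lemma 4 for a whole fibre is the loop equation of [BEM2], of which we give a different proof and a local version. Passing from loop equations to residues is standard [EO, BE13, BE17]. Half-integral genera are used, for example, in [BBKN].

## 2. Statement

A series in $\hbar$ is called *rational*, or *regular* at a point, if all its coefficients are.

### Hypotheses

Let $L=\sum_{k\ge0}\hbar^kL_k(x,t)$ and $R=\sum_{k\ge0}\hbar^kR_k(x,t)$ be $d\times d$ matrices with

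$$\hbar\partial_tL-\hbar\partial_xR=[R,L].\tag{1}$$

We fix a time $t_0$ and usually suppress it. Put $E(x,Y)=\det(Y-L_0(x))$, and let $\mathcal P$ consist of $\infty$ and the poles of $L_0$. The hypotheses are numbered as in [BEM].

**(A1)** The $L_k$ and $R_k$ are rational in $x$, and holomorphic in $(x,t)$ off the poles of $L_0$.

**(A2)** The curve $E=0$ is reduced and irreducible, of genus zero. We parametrize it by rational functions $x(z),y(z)$ of $z\in\mathbb P^1$. Since $[R_0,L_0]=0$, the matrix $R_0$ acts on the $y(z)$-eigenline of $L_0$ by a rational function $s(z)$.

**(A3)** Above $\mathbb C\setminus\mathcal P$, the forms $dx$ and $dy$ have no common zero, and $s$ takes distinct values at distinct points of each fibre of $x$.

**(A5)** For some $f=(x-\xi_0)(x-\xi_1)$ with $\xi_0,\xi_1\notin\mathcal P$, and for every constant matrix $C$, the form

$$\Omega_C(z)=\det\Big(y-L-\frac Cf\Big)\frac{dx}{E_Y(x,y)}$$

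is regular above $\mathcal P$.

These hold under Assumptions 1, 2, 3 and 5 of [BEM]. The condition on the poles of $L_k$ is the first half of their Assumption 5. The condition on the poles of $R_k$ is used in the proof of their Theorem 3.2. It is automatic in their setting, where $R$ is rational in $x$ before expansion in $\hbar$: at a pole of $R$ where $L$ is holomorphic, $\hbar\partial_xR$ would be more singular than the other terms of (1).

The form $\Omega_C$ is a polynomial in the entries of $C$, and (A5) says that each coefficient of this polynomial is regular above $\mathcal P$. We may therefore differentiate in $C$, or replace $C$ by any matrix regular at the point considered. Note also that $dx/f$ has neither zeros nor poles on $\mathcal P$, including at $\infty$.

### Correlators

Call a value $x\notin\mathcal P$ *ordinary* if $L_0(x)$ has $d$ distinct eigenvalues. Near an ordinary value, and for $t$ near $t_0$, there are an invertible power series $G$ and a diagonal power series $\Lambda$ with

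$$\hbar\partial_xG=LG-G\Lambda.\tag{2}$$

Indeed, let $G_0$ diagonalize $L_0$ and put $G=G_0(1+\sum_{k\ge1}\hbar^kU_k)$. At order $\hbar^k$, equation (2) prescribes $[\Lambda_0,U_k]-\Lambda_k$, and every matrix has this form. The WKB solution is $\Psi=G\exp(\hbar^{-1}\int\Lambda\,dx)$.

The columns $\psi(z)$ of $G$ and the rows $\phi(z)$ of $G^{-1}$ are indexed by the points $z$ of the fibre. The matrices $M(z)=\psi(z)\phi(z)$ are the rank one projectors $\Psi e_a\Psi^{-1}$ of [BEM]. Writing $M=\sum\hbar^kM_k$, we have

$$M^2=M,\qquad \hbar\partial_xM=[L,M],\qquad M_0=\frac{\operatorname{adj}(y-L_0)}{E_Y(x,y)}.\tag{3}$$

With $x_i=x(z_i)$ and indices modulo $n$, define $W_1=\hbar^{-1}\operatorname{Tr}LM$ and

$$W_n(z_1,\dots,z_n)=\frac{(-1)^{n-1}}n\sum_{\sigma\in\mathfrak S_n}\frac{\operatorname{Tr}M(z_{\sigma(1)})\cdots M(z_{\sigma(n)})}{\prod_i(x_{\sigma(i+1)}-x_{\sigma(i)})}\qquad(n\ge2).$$

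This is [BEM, Definition 3.2]. That paper leaves the order of the matrix product as a convention. The opposite order multiplies $W_n$ by $(-1)^n$ for $n\ge2$.

Put $\omega_n=W_n\,dx_1\cdots dx_n$ and $B=dz_1dz_2/(z_1-z_2)^2$. For a finite set $A$ of points, write $W(A)=W_{|A|}(A)$. Let $\widetilde W(A)$ be the sum of $\prod_iW(A_i)$ over all partitions $\{A_i\}$ of $A$, with $\widetilde W(\emptyset)=1$. Throughout, $J=\{z_1,\dots,z_n\}$ is a possibly empty set whose projections $x_j$ are distinct and ordinary.

### The recursion

Ramification points of $x$ include its multiple poles, as in [BEM]. A *double point* is a point of $\mathbb P^1$ with the same finite value of $(x,y)$ as another point.

For $z$ near $p\in\mathbb P^1$, let $S_p$ be the set of points in the fibre of $z$ that tend to $p$ as $z\to p$. We make one exception: if $p$ is a ramification point above $\mathcal P$, then $S_p$ is the whole fibre. Thus $S_p=\{z\}$ whenever $p$ is unramified.

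Let $\Pi(I;J)$ be the set of partitions of $I\sqcup J$ in which every block meets $I$. Given forms $\omega_{g,n}$, put

$$Q_{g,p}(z;J)=\sum_{\substack{z\in I\subset S_p\\|I|\ge2}}\ \sum_{\{A_1,\dots,A_\ell\}\in\Pi(I;J)}\ \sum_{g_1,\dots,g_\ell}\frac{(-1)^{|I|}\prod_i\omega_{g_i,|A_i|}(A_i)}{\prod_{w\in I\setminus\{z\}}\big((y(z)-y(w))\,dx\big)}.$$

The last sum omits the terms containing $\omega_{0,1}$ and is subject to

$$g=g_1+\dots+g_\ell+|I|-\ell.\tag{4}$$

**Theorem.** *Assume (A1), (A2), (A3) and (A5).*

**(i) Expansion, parity and leading order.** *We have $\omega_n=\sum_{g\in\mathbb Z_{\ge0}}\hbar^{2g-2+n}\omega_{g,n}$ with rational forms $\omega_{g,n}$. Moreover $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$.*

**(ii) Poles.** *For $2g-2+n>0$, the form $\omega_{g,n}$ has poles in each variable only at ramification points.*

**(iii) Loop equations.** *The polynomial*

$$\widetilde P_J(x,Y)=\sum_{I\subset\text{fibre over }x}(-\hbar)^{|I|}\,Y^{d-|I|}\,\widetilde W(I\cup J)$$

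*is well defined and rational in $x$. The form $\widetilde P_J(x,y)\,dx/E_Y(x,y)$ is regular above $\mathcal P$, hence at all poles of $x$ and $y$. Its poles lie above the $x_j$ or at double points.*

**(iv) Topological recursion.** *For $2g-1+n>0$ and a base point $o$,*

$$\omega_{g,n+1}(z_0,J)=\sum_{p\ \mathrm{ramified}}\operatorname*{Res}_{z=p}\Big(\int_o^zB(z_0,\cdot)\Big)\,Q_{g,p}(z;J).\tag{5}$$

Parts (i)–(iii) are the five conditions of the topological type property [BEM, §4.1], with the powers of $\hbar$ in (iii) normalized as in [BEM, §4.3]. That paper takes ramification points not to be double points (see its Lemma 2.4), and (iii) then gives regularity at every ramification point. Our proof does not need this restriction.

## 3. Regularity of the projectors

**Lemma 1.** *Let $\mathcal O\subset\mathcal F$ be commutative $\mathbb C$-algebras. Let $N$ and $M$ be matrix power series in $\hbar$ over $\mathcal O$ and $\mathcal F$ respectively. Let $\mathcal D$ be a $\mathbb C[[\hbar]]$-linear operator on matrix series over $\mathcal F$ that preserves those over $\mathcal O$. Suppose that*

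$$M^2=M,\qquad[N,M]=\hbar\,\mathcal DM,\qquad M_0\in\mathcal O[N_0].$$

*Then $M$ is determined by $M_0$, and every $M_k$ has entries in $\mathcal O$.*

*Proof.* Use induction on $k\ge1$. At order $\hbar^k$, the two equations express

$$X=M_k-M_0M_k-M_kM_0\qquad\text{and}\qquad[N_0,M_k]$$

in terms of $M_0,\dots,M_{k-1}$, as matrices over $\mathcal O$. Since $M_0$ is a polynomial in $N_0$, the Leibniz rule does the same for $[M_0,M_k]$. Finally, $(1-2M_0)^2=1$ gives

$$M_k=(X+[M_0,M_k])(1-2M_0).\qquad\square$$

To check the last hypothesis we use a standard fact. If $N_0$ is holomorphic and a circle avoids its spectrum, then the spectral projector $\frac1{2\pi i}\oint(u-N_0)^{-1}du$ is a polynomial in $N_0$ with holomorphic coefficients, by Cayley–Hamilton.

For a subset $S$ of a fibre, let $M_S$ be the projector $\sum_{w\in S}M(w)$.

**Lemma 2.**

*(a) $M(z)$ is rational in $z$ and independent of the choice of $G$.*

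*(b) If $x(p)\notin\mathcal P$, then $M_{S_p}$ is regular at $p$.*

*(c) If $x(p)\in\mathcal P$ and $p$ is unramified, then $M$ and $\operatorname{Tr}\big((L-y)M\big)\,dx$ are regular at $p$.*

*Proof.* (a) Apply Lemma 1 to (3) on one sheet, with $N=L$, $\mathcal D=\partial_x$ and $\mathcal O=\mathbb C(z)$. The resulting rational series satisfies (3) identically. By uniqueness it equals $M$ on every sheet, for every $G$.

(b) We first show that $Z=\hbar\partial_tM-[R,M]$ vanishes. By (1), the derivations $\hbar\partial_x-\operatorname{ad}L$ and $\hbar\partial_t-\operatorname{ad}R$ commute. Hence (3) gives $\hbar\partial_xZ=[L,Z]$ and $Z=ZM+MZ$. A lowest nonzero coefficient $Z_k$ would commute with $L_0$, hence with $M_0$. It would then satisfy $Z_k(1-2M_0)=0$, which is impossible.

By (A3), the leading term of $M_{S_p}$ is the spectral projector of $R_0$ for a small circle around $s(p)$. Apply Lemma 1 to $M_{S_p}$ with $N=R$ and $\mathcal D=\partial_t$. Here $\mathcal O$ consists of the holomorphic functions on a small bidisc around $(x(p),t_0)$, and $\mathcal F$ of those on a smaller bidisc inside it, centred at $(x',t_0)$ with $x'$ ordinary.

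(c) We replace $L$ by a resolvent. Put $H=f\cdot(L-y)$ and $\partial=f\partial_x$. As $p$ is unramified, $dx/f$ is regular and nonzero at $p$, so $\partial$ preserves regularity there. The eigenvalues of $H_0$ are $0$ and $\lambda_w=f\cdot(y(w)-y(z))$, where $w\ne z$ runs over the fibre. Set

$$\chi(C)=\frac{\det(H+C)}{\prod_w\lambda_w},\qquad\text{so that}\qquad\Omega_C=-\chi(C)\,\frac{dx}f.$$

By (A5), the polynomial $\chi$ has coefficients regular at $p$. For scalar $c$,

$$\chi(c)\big|_{\hbar=0}=c\prod_w(1+c/\lambda_w).$$

So the elementary symmetric functions of the $1/\lambda_w$ are bounded near $p$, and hence so are the $1/\lambda_w$.

Fix $c>0$ with all $|\lambda_w|\ge3c$ near $p$. Then $\chi(c)|_{\hbar=0}$ does not vanish at $p$. The resolvent $N=(H+c)^{-1}$ is therefore regular, because Cramer's rule gives $N_{ij}=\chi^{-1}\,\partial\chi/\partial C_{ji}$ at $C=c$. The matrix $M_0$ is the spectral projector of $N_0$ for the eigenvalue $1/c$, and the other eigenvalues have modulus at most $1/(2c)$.

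Equation (3) reads $\hbar\,\partial M=[N^{-1},M]$, or equivalently

$$[N,M]=-\hbar\,N(\partial M)N.$$

Lemma 1, with $\mathcal O$ the holomorphic germs at $p$, shows that $M$ is regular.

Finally, let $\tau=\operatorname{Tr}N^{-1}M=c+\operatorname{Tr}HM$. Since $M$ has rank one, $MN^{-1}M=\tau M$, and so $\hbar(\partial M)M=N^{-1}M-\tau M$. Multiplying by $N$ and taking traces gives

$$\tau\operatorname{Tr}NM=1-\hbar\operatorname{Tr}\big(N(\partial M)M\big).$$

As $\operatorname{Tr}NM=1/c+O(\hbar)$, the series $\tau$ is regular. Hence so is $\operatorname{Tr}((L-y)M)\,dx=(\tau-c)\,dx/f$. $\square$

## 4. One determinant

Put $\widehat W_1=W_1-y/\hbar$ and $\widehat W_n=W_n$ for $n\ge2$. By (3), these contain no negative powers of $\hbar$. For points with ordinary projections, define

$$K(z,z')=\frac{\phi(z)\psi(z')}{x(z')-x(z)}\quad(z\ne z'),\qquad K(z,z)=\widehat W_1(z).$$

If $z\ne z'$ lie in the same fibre, then $\phi(z)\psi(z')=0$. So $K$ is holomorphic there, and by (2) its value is $\phi(z)\partial_x\psi(z')=\hbar^{-1}\phi(z)L\psi(z')$. Thus, for all $w,w'$ in one fibre,

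$$\hbar K(w,w')=\phi(w)L\psi(w')-y(w)\,\delta_{w,w'}.\tag{6}$$

Substituting $M=\psi\phi$ in the definition of the correlators gives

$$\widehat W(A)=(-1)^{|A|-1}\sum_\gamma\prod_{a\in A}K(a,\gamma(a)),\tag{7}$$

where $\gamma$ runs over the permutations of $A$ with a single cycle. In particular, the correlators are defined at distinct points of one fibre. Decomposing arbitrary permutations into cycles gives

$$\det K_{AA}=\sum_{\text{partitions }\{A_i\}\text{ of }A}\ \prod_i\widehat W(A_i).\tag{8}$$

**Lemma 3.** *As a form in $z$, the difference $\omega_{n+1}(z,J)-\delta_{n,1}B(z,z_1)$ is regular above $x_1,\dots,x_n$.*

*Proof.* By (7), only $z\to z_j$ needs attention. Near the diagonal, $K(z,z')=(x'-x)^{-1}+h(z,z')$ with $h$ holomorphic.

For $n\ge2$, the singular terms of (7) are those in which $z$ is adjacent to $z_j$. Their poles are simple, and exchanging the positions of $z$ and $z_j$ in the cycle reverses the residue. For $n=1$,

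$$W_2(z,z')=\frac1{(x-x')^2}+\frac{h(z,z')-h(z',z)}{x'-x}-h(z,z')h(z',z).$$

The last two terms are holomorphic, and $dx\,dx'/(x-x')^2-B$ is regular on the diagonal wherever $x$ is a local coordinate. $\square$

For a subset $S$ of an ordinary fibre over $x\notin\{x_1,\dots,x_n\}$, put

$$\mathcal W(I;J)=\sum_{\{A_i\}\in\Pi(I;J)}\prod_i\widehat W(A_i),\qquad P_{S,J}(Y)=\sum_{I\subset S}(-\hbar)^{|I|}\,\mathcal W(I;J)\prod_{w\in S\setminus I}(Y-y(w)).$$

Let $\varepsilon_1,\dots,\varepsilon_n$ be commuting variables with $\varepsilon_j^2=0$, and let $\varepsilon=\operatorname{diag}(\varepsilon_j)$. Define

$$q=(1+\varepsilon K_{JJ})^{-1}\varepsilon,\qquad F(x)=\sum_{i,j}\frac{q_{ij}\,\psi(z_i)\phi(z_j)}{(x-x_i)(x-x_j)}.$$

The power series $F$ is rational in $x$, with poles only at the $x_j$. The product $fF$ is regular on $\mathcal P$, including at $\infty$.

**Lemma 4.** *$P_{S,J}(Y)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in*

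$$\det\big(1-M_S+M_S(Y-L-\hbar F)\big).$$

*Proof.* We compute in two ways the determinant

$$\Delta=\det\begin{pmatrix}\operatorname{diag}(Y-y(w))_{w\in S}-\hbar K_{SS}&-\hbar K_{SJ}\\ \varepsilon K_{JS}&1+\varepsilon K_{JJ}\end{pmatrix}.$$

First expand $\Delta$ in principal minors of $K$ and apply (8). In each partition, separate the blocks contained in $J$ from those meeting $S$. Since $\varepsilon_j^2=0$, the sum factors:

$$\Delta=\det(1+\varepsilon K_{JJ})\sum_{J'\subset J}P_{S,J'}(Y)\prod_{z_j\in J'}\varepsilon_j.$$

Next take the Schur complement of the lower right block. With $T=Y-L-\hbar F$, equation (6) gives

$$\Delta=\det(1+\varepsilon K_{JJ})\,\det\big(\phi(w)\,T\,\psi(w')\big)_{w,w'\in S}.$$

In the basis of columns of $G$, the matrix $1-M_S+M_ST$ is block triangular. Its diagonal blocks are the last matrix displayed and an identity matrix. Comparing the two expressions for $\Delta$ proves the lemma. $\square$

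## 5. Proof of the theorem

Let $z\in S$. At $Y=y(z)$, only the terms of $P_{S,J}$ with $z\in I$ survive. Therefore

$$\eta_S:=\frac{P_{S,J}(y(z))\,dx}{\prod_{w\in S\setminus\{z\}}(y(z)-y(w))}=-\hbar\,\widehat W_{n+1}(z,J)\,dx+\sum_{\substack{z\in I\subset S\\|I|\ge2}}\frac{(-\hbar)^{|I|}\,\mathcal W(I;J)\,dx}{\prod_{w\in I\setminus\{z\}}(y(z)-y(w))}.\tag{9}$$

### Step 1. Local regularity

*The form $\eta_{S_p}$ is regular at $p$ whenever $x(p)\notin\{x_1,\dots,x_n\}$.* We read this off from Lemma 4.

- Suppose $x(p)\notin\mathcal P$. Then $P_{S_p,J}(y(z))$ is regular by Lemma 2(b). If $p$ has ramification index $r$, then $dx$ vanishes to order $r-1$. The denominator has $r-1$ factors, each with a simple zero by (A3).
- Suppose $x(p)\in\mathcal P$ and $p$ is ramified. Then $S_p$ is the whole fibre and $M_{S_p}=1$. So $\eta_{S_p}$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $\Omega_{\hbar fF}$, which is regular by (A5).
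- Suppose $x(p)\in\mathcal P$ and $p$ is unramified. Then $\eta_{S_p}$ is the same coefficient in $\operatorname{Tr}\big((y-L-\hbar F)M\big)\,dx$, which is regular by Lemma 2(c).

### Step 2. The recursion, for all coefficients

By Lemma 2(a), the correlators are rational. Put $\omega_{0,1}=y\,dx$, and name all the remaining coefficients by writing

$$\widehat W_n\,dx_1\cdots dx_n=\sum_{\substack{g\in\frac12\mathbb Z\\2g-2+n\ge0}}\hbar^{2g-2+n}\,\omega_{g,n}.$$

This is only a relabelling: for now $g$ may be negative or half-integral. Allow these values in the definition of $Q_{g,p}$ as well.

Fix $g,n$ with $k=2g-1+n\ge0$, and take the coefficient of $\hbar^{k+1}$ in (9). A product $\prod_i\omega_{g_i,|A_i|}(A_i)$ in the last sum carries the exponent

$$|I|+\sum_{i=1}^\ell(2g_i-2+|A_i|)=2\Big(\sum_ig_i+|I|-\ell\Big)+n.$$

This equals $k+1$ exactly when (4) holds. Step 1 therefore says that $\omega_{g,n+1}(z,J)-Q_{g,p}(z;J)$ is regular at $p$, for every $p$ not above the $x_j$.

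Now $Q_{g,p}=0$ when $p$ is unramified. Together with Lemma 3, this shows that the rational form

$$\alpha(z)=\omega_{g,n+1}(z,J)-\delta_{g,0}\,\delta_{n,1}\,B(z,z_1)$$

has poles only at ramification points $p$, where its principal part is that of $Q_{g,p}$. Apply the residue theorem on $\mathbb P^1$ to $\alpha(z)\int_o^zB(z_0,\cdot)$, whose residue at $z=z_0$ is $-\alpha(z_0)$. We obtain

$$\omega_{g,n+1}(z_0,J)-\delta_{g,0}\,\delta_{n,1}\,B(z_0,z_1)=\sum_{p\ \mathrm{ramified}}\operatorname*{Res}_{z=p}\Big(\int_o^zB(z_0,\cdot)\Big)\,Q_{g,p}(z;J).\tag{10}$$

### Step 3. Only non-negative integer genera occur

We show by induction on the order $k=2g-1+n$, for all $n$ at once, that $\omega_{g,n+1}=0$ unless $g\in\mathbb Z_{\ge0}$.

In each term of $Q_{g,p}$, the orders $2g_i-2+|A_i|$ of the factors are non-negative and sum to $k+1-|I|<k$. For $k=0$ there are thus no terms. Equation (10) then gives $\omega_{0,2}=B$, and shows that all other coefficients of order zero vanish.

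For $k>0$, the induction hypothesis gives $g_i\in\mathbb Z_{\ge0}$ in every nonzero term. Each block meets $I$, so $\ell\le|I|$. By (4), a nonzero term forces $g\in\mathbb Z_{\ge0}$, and (10) completes the induction.

This proves (i). Parts (ii) and (iv) follow from Step 2 and the symmetry of $\omega_n$.

### Step 4. The loop equations in the form (iii)

Let $S$ be the whole fibre. In $\widetilde P_J$, separate the blocks contained in $J$, and use $Y-\hbar W_1(w)=(Y-y(w))-\hbar\widehat W_1(w)$ for $w\in S$. This gives

$$\widetilde P_J(x,Y)=\sum_{J'\subset J}\widetilde W(J\setminus J')\,P_{S,J'}(Y).$$

The factors $\widetilde W(J\setminus J')$ do not depend on $x$, so it suffices to treat $P_{S,J}$.

By Lemma 4, $P_{S,J}$ is a coefficient of $\det(Y-L-\hbar F)$. It is therefore rational in $x$, with poles only in $\mathcal P$ and at the $x_j$. The form $P_{S,J}(y)\,dx/E_Y$ is a coefficient of $\Omega_{\hbar fF}$, so it is regular above $\mathcal P$.

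At any other point $p$ that is not a double point, $dx/E_Y$ is regular. Indeed, the factors $y(z)-y(w)$ of $E_Y$ with $w\in S_p$ cancel the zero of $dx$, as in Step 1, and the other factors do not vanish. This proves (iii) and the theorem. $\square$

**Remark.** Suppose $p$ is a simple ramification point not above $\mathcal P$, with local involution $z\mapsto\bar z$. Then $Q_{g,p}$ is odd under the involution, so $\int_o^z$ may be replaced by $\frac12\int_{\bar z}^z$ in (5). This is the formula of [EO]. At higher ramification points, (5) is the recursion of [BHLMR, BE13]. By Step 4, one may also take $S_p$ to be the whole fibre at any ramification point that is not a double point, which gives the global form used in [BE13, BE17].
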